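# The information about the state of a qubit that a continuous detector can gain without feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how quickly an ideal continuous detector can acquire information about a qubit whose Hamiltonian is arbitrary but is not conditioned on the output signal. Let $\tau_m$ be the measurement time. We prove that the mean infidelity and the mean impurity at time $t$ are both at least $c(t)\,\mathrm{erfc}\sqrt{2t/3\tau_m}$, where $c(t)\ge 1/3$ at all times and $c(t)\to1$ at long times. A static Hamiltonian tilted by $\arccos(1/\sqrt3)$ from the probed axis gives the fidelity $\mathrm{erf}\sqrt{2t/3\tau_m}$ in the weak-coupling limit. The bound is therefore sharp in both its exponent and its prefactor, and the known speed-up of $4/3$ obtained with random pulses is the largest asymptotic speed-up possible without feedback. We also find the optimal decay rates of the moments of the impurity, and a closed form for the weak-coupling distribution of the measurement basis.

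## I. Introduction

A realistic detector needs a finite time to distinguish two quantum states, and the measured system keeps evolving during that time. This evolution can be treated as a resource, and one can ask which Hamiltonian makes the measurement most informative.

Ashhab, You and Nori [1] considered a charge qubit with a static Hamiltonian, monitored by a quantum point contact. They showed that each output signal defines its own measurement basis and fidelity. When the Hamiltonian commutes with the probed operator, the mean fidelity is $F=\mathrm{erf}\sqrt{t/2\tau_m}$. Their simulations indicated that a tilt $\beta$ between the two axes raises $F$ slightly, and that the basis is approximately or exactly uniformly distributed for $\beta\approx0.3\pi$.

A related line of work concerns the mean impurity $L$ of an initially maximally mixed qubit. In the commuting case $L$ decays at the rate $1/2\tau_m$. Jacobs [2] doubled this rate by feedback, and Wiseman and Bouten [3] proved his protocol optimal. Liu *et al.* [4] recently found the optimal feedback rates for all moments of the impurity. Without feedback, Combes, Wiseman and Scott [5] reached the rate $2/3\tau_m$ with fast random pulses. Their scheme is equivalent to monitoring the three Pauli operators at once [6–8]. Together these results place the best open-loop rate between $2/3\tau_m$ and $1/\tau_m$, and to our knowledge no narrower range has been established. The optimality proofs for feedback cannot narrow it, because they let the probed axis depend on the conditional state.

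We close this gap. For every open-loop Hamiltonian, of any strength and time dependence, we prove that

$$
1-F(t)\;\ge\;L(t)\;\ge\;c(t)\,\mathrm{erfc}\sqrt{\frac{2t}{3\tau_m}}. \tag{1}
$$

With $s=t/3\tau_m$, one may take

$$
c(t)=\frac13\quad\text{for all }t,\qquad c(t)=1-\frac{4+\ln s}{s}\quad\text{for }s>1. \tag{2}
$$

The static setup of Ref. [1] attains this limit asymptotically at $\cos^2\beta=1/3$, with no pulses. The small gain in fidelity seen there is thus an exponentially large reduction of the error, and the largest one available without feedback.

Section II describes the model. Section III introduces a weighting of the output signals that is symmetric under time reversal. Section IV uses it to prove Eq. (1), and then treats static Hamiltonians, the measurement basis and the moments of the impurity. Section V concludes, and three supporting calculations are placed in appendices.

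## II. Model

We use the ideal detector of Ref. [1], with no additional decoherence, and set $\tau_m=1$. The current $I$ is rescaled to a record $dY=2(I-\bar I)\,du/\Delta\bar I$, where $\bar I\pm\Delta\bar I/2$ are the mean currents for the two charge states. The letter $u$ denotes the running time and $t$ the total duration.

In the interaction picture the Hamiltonian only moves the probed axis. An *open-loop protocol* is therefore a measurable function $\mathbf n(u)$ with values in the unit sphere, fixed in advance. Instantaneous pulses are included. Randomly chosen protocols obey the same bounds by averaging.

A short step with output $\delta Y$ acts on the state as $e^{-\delta u/4}\exp(\delta Y\sigma_{\mathbf n}/2)$, times the square root of the centered Gaussian weight of $\delta Y$. Removing the scalar factors leaves a propagator of unit determinant that obeys the Itô equation

$$
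dK_u=\tfrac12\sigma_{\mathbf n(u)}K_u\,dY_u+\tfrac18K_u\,du,\qquad K_0=1. \tag{3}
$$

Let $\mathbb P_0$ be the measure under which $Y$ is a standard Wiener process, and let $\mathbb E_0$ be its expectation. For an initial state $\rho$, the physical distribution of the record has density $e^{-t/2}\,\mathrm{Tr}(K_t\rho K_t^\dagger)$ relative to $\mathbb P_0$.

The eigenvectors of $K_t^\dagger K_t$ form the measurement basis. We write its eigenvalues as $e^{\pm\chi}$ with $\chi\ge0$, so that the fidelity of the record, as defined in Ref. [1], is $\tanh\chi$. The replacement $Y\to-Y$ inverts $K_t^\dagger K_t$. Averaging over this replacement shows that physical averages of functions of $\chi$ do not depend on $\rho$:

$$
\langle f\rangle=e^{-t/2}\,\mathbb E_0[f(\chi)\cosh\chi]. \tag{4}
$$

Starting from the maximally mixed state, the conditional state has impurity $\ell=1-\mathrm{Tr}\rho_t^2=1/(2\cosh^2\chi)$. Its entropy exceeds its subentropy [9] by $\chi/\sinh2\chi$. We study

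$$
F=\langle\tanh\chi\rangle,\qquad L=\langle\ell\rangle,\qquad R=\langle\chi/\sinh2\chi\rangle. \tag{5}
$$

The first inequality in Eq. (1) follows from $\ell=\frac12(1-\tanh\chi)(1+\tanh\chi)$.

A static Hamiltonian with splitting $E$ and tilt $\beta$ gives $\mathbf n(u)=(\sin\beta\cos Eu,\sin\beta\sin Eu,\cos\beta)$. In the weak-coupling limit $E\to\infty$, the Gaussian process $\mathbf Z_u=\int_0^u\mathbf n\,dY$ converges in law to a Brownian motion with covariance per unit time

$$
C=\mathrm{diag}\left(\tfrac12\sin^2\beta,\ \tfrac12\sin^2\beta,\ \cos^2\beta\right). \tag{6}
$$

If continuous martingales with uniformly bounded quadratic variation converge in law, so do the solutions of a linear Itô equation driven by them [10]. Hence $K_t$ converges to the solution of Eq. (3) with $\sigma_{\mathbf n}dY$ replaced by $\boldsymbol\sigma\cdot d\mathbf Z$. The moments of $K_t$ are bounded uniformly in the protocol, so the averages considered here converge as well.

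## III. Measurement-induced dynamics and its time reverse

### A. Extracting the fidelity from a single function

We enlarge $\mathbb P_0$ by an auxiliary pure state $\psi$, uniform on the Bloch sphere and independent of $Y$. Let $\mathbf x_u$ be the unit Bloch vector of $K_u\psi$, and define

$$
B_u=\ln\|K_u\psi\|^2,\qquad z_u=\mathbf n(u)\cdot\mathbf x_u,\qquad A_u=\int_0^uz_v^2\,dv.
$$

We abbreviate $B=B_t$, $s=t/3$ and $a=A_t-s$. Note that $a\le2s$.

For a fixed record, $e^B$ is an affine function of one component of $\mathbf x_0$, so it is uniform on $[e^{-\chi},e^{\chi}]$. For any test function $h$ it follows that

$$
e^{t/6}\,\mathbb E_0[e^{-B}h(B)]=\int p(b)h(b)\,db,\qquad p(b)=e^{t/6}\,\mathbb E_0\!\left[\frac{\mathbf 1_{\{|b|<\chi\}}}{2\sinh\chi}\right]. \tag{7}
$$

This is the Abel transform on hyperbolic three-space [11]. Integrating over $b$ and comparing with Eq. (4) gives

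$$
1-F=e^{-2s}\!\int p\,e^{-2|b|}db,\qquad L=e^{-2s}\!\int\frac{p\,db}{2\cosh^2b},\qquad R=\frac{e^{-2s}}2\!\int p\,db. \tag{8}
$$

### B. Reweighting the records

Equation (3) and Itô's formula give

$$
dB_u=z_u\,dY_u+\tfrac12(1-z_u^2)\,du. \tag{9}
$$

We define a probability measure $\mathbb Q$ by

$$
\frac{d\mathbb Q}{d\mathbb P_0}=\exp\left(-\int_0^tz\,dY-\frac{A_t}2\right)=e^{t/6-B-a}. \tag{10}
$$

Equation (7) then becomes

$$
\int p\,h\,db=\mathbb E_{\mathbb Q}[e^ah(B)]. \tag{11}
$$

Since $|z|\le1$, Girsanov's theorem applies. Under $\mathbb Q$ the vector $\mathbf x_0$ is still uniform, and $W_u=Y_u+\int_0^uz\,dv$ is a Wiener process. Therefore

$$
M_u=\int_0^uz\,dW=B_u+\tfrac12(3A_u-u) \tag{12}
$$

is a $\mathbb Q$-martingale with quadratic variation $A_u$.

### C. Reversing the records

The absence of feedback enters here. Because $\mathbf n$ does not depend on the record, $\tilde{\mathbf n}(u)=\mathbf n(t-u)$ is again a protocol. Driving it with $\tilde Y_u=Y_{t-u}-Y_t$ undoes the original evolution, as in Ref. [12]:

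$$
\tilde K_u=K_{t-u}K_t^{-1}.
$$

For piecewise constant $\mathbf n$ this is an identity between finite products of exponentials. It extends to measurable $\mathbf n$ by approximation in $L^2$.

Start the reversed evolution at $\tilde{\mathbf x}_0=\mathbf x_t$. Then $\tilde B_u=B_{t-u}-B_t$ and $\tilde A_u=A_t-A_{t-u}$, so that $\tilde B=-B$ and $\tilde a=a$.

The map $Y\mapsto\tilde Y$ preserves Wiener measure. For fixed $Y$, the map $\mathbf x_0\mapsto\mathbf x_t$ has area Jacobian $e^{-2B}$. By the singular-value decomposition it suffices to check this for $K=e^{\chi\sigma_z/2}$. That matrix preserves the azimuth and sends the vertical component $\zeta$ to $(\sinh\chi+\zeta\cosh\chi)/(\cosh\chi+\zeta\sinh\chi)$, whose derivative is $e^{-2B}$.

In the reversed variables, the density (10) is therefore

$$
e^{t/6-B-a}\,e^{2B}=e^{t/6-\tilde B-\tilde a}.
$$

This is Eq. (10) for the protocol $\tilde{\mathbf n}$. Everything in Sec. III.B thus applies to the reversed process under the same measure $\mathbb Q$.

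In particular, $\tilde M_u=\tilde B_u+\frac12(3\tilde A_u-u)$ is a martingale in the reversed filtration, with quadratic variation $\tilde A_u$. We have obtained two martingales with the same total quadratic variation $s+a$ and with final values

$$
M_t=B+\tfrac32a,\qquad-\tilde M_t=B-\tfrac32a. \tag{13}
$$

This is a forward–backward decomposition of the kind introduced by Lyons and Zheng [13].

Moreover $\mathbf x_t=\tilde{\mathbf x}_0$ is uniform under $\mathbb Q$. The same holds for every shorter duration, so $\mathbb E_{\mathbb Q}z_u^2=1/3$ and

$$
\mathbb E_{\mathbb Q}\,a=0. \tag{14}
$$

Whatever axis the experimenter chooses, the auxiliary state is isotropically distributed relative to it.

## IV. Results and discussion

### A. Limit on the information acquisition rate

Equations (8), (11) and (14), with Jensen's inequality, give a first bound that holds for every protocol:

$$
R(t)=\tfrac12e^{-2s}\,\mathbb E_{\mathbb Q}e^a\ \ge\ \tfrac12e^{-2t/3}. \tag{15}
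$$

The fidelity and impurity are harder to control, since they depend on $p$ near $b=0$ rather than on its integral. We handle them by comparing $e^ah(B)$, for a suitable $h$, with the difference of a forward and a backward martingale.

Let $\gamma_w$ and $\Phi_w$ be the density and distribution function of a centered Gaussian of variance $w$. Let $\xi>0$ be an auxiliary random variable with density $f(y)=2(e^{-y}-e^{-2y})$, and put

$$
\kappa(b)=\tfrac13\Pr(\xi>|b|)=\tfrac13\left(2e^{-|b|}-e^{-2|b|}\right),\qquad h_w=\kappa*\gamma_w.
$$

The function $\kappa$ is a probability density with variance $5/2$. We show in three steps that, for every $w>0$,

$$
e^{2s}L\ \ge\ h_{s+w}(0)-\tfrac13\,\mathbb Q(a>w). \tag{16}
$$

First, $\kappa$ is even and decreases with $|b|$, so translating it cannot increase its weight in $[-\chi,\chi]$. Hence

$$
\int_{-\chi}^{\chi}h_w\,db\le\int_{-\chi}^{\chi}\kappa\,db\le1-e^{-\chi}\le\tanh\chi=\int_{-\chi}^{\chi}\frac{db}{2\cosh^2b}.
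$$

By Eq. (7), $p$ is a positive superposition of indicator functions of such intervals. Equations (8) and (11) then give

$$
e^{2s}L\ \ge\ \mathbb E_{\mathbb Q}[e^ah_w(B)]. \tag{17}
$$

Second, for $\alpha\le w$ define

$$
G_\pm(m,\alpha)=\mathbb E_\xi\,\Phi_{w-\alpha}(m\pm\xi).
$$

These functions take values in $[0,1]$ and are continuous up to $\alpha=w$. They satisfy

$$
\partial_\alpha G_\pm+\tfrac12\partial_m^2G_\pm=0,\qquad G_+(m,\alpha)-G_-(m,\alpha)=3h_{w-\alpha}(m). \tag{18}
$$

The density $f$ obeys $f''+3f'+2f=0$, with $f(0)=0$ and $f'(0)=2$. Integration by parts therefore gives

$$
(\partial_m^2\mp3\partial_m+2)\,G_\pm(m,\alpha)=2\Phi_{w-\alpha}(m). \tag{19}
$$

Consider the combination

$$
D(b,\alpha)=\tfrac13\left[G_+(b+\tfrac32\alpha,\alpha)-G_-(b-\tfrac32\alpha,\alpha)\right].
$$

Equations (18) and (19) imply

$$
\partial_\alpha\!\left[e^{-\alpha}D(b,\alpha)\right]=-\frac{e^{-\alpha}}3\left[\Phi_{w-\alpha}(b+\tfrac32\alpha)-\Phi_{w-\alpha}(b-\tfrac32\alpha)\right].
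$$

The right-hand side has the sign of $-\alpha$. Thus $e^{-\alpha}D$ is largest at $\alpha=0$, where it equals $h_w(b)$, and

$$
e^\alpha h_w(b)\ \ge\ D(b,\alpha)\qquad\text{for all }b\text{ and all }\alpha\le w. \tag{20}
$$

Third, Eq. (18) shows that $G_+(M_u,A_u-s)$, stopped when $A_u$ reaches $s+w$, is a martingale with values in $[0,1]$. On the event $a\le w$ its final value is $G_+(M_t,a)$, because a continuous martingale is constant wherever its quadratic variation is constant. The same reasoning applies to $G_-(-\tilde M_u,\tilde A_u-s)$ in the reversed filtration. Using Eq. (13), we find

$$
\begin{aligned}
\mathbb E_{\mathbb Q}\left[G_+(B+\tfrac32a,a)\,\mathbf 1_{\{a\le w\}}\right]&\ge G_+(0,-s)-\mathbb Q(a>w),\\
\mathbb E_{\mathbb Q}\left[G_-(B-\tfrac32a,a)\,\mathbf 1_{\{a\le w\}}\right]&\le G_-(0,-s).
\end{aligned}
$$

We now restrict the expectation in Eq. (17) to $a\le w$, apply Eq. (20), and subtract these two estimates. By Eq. (18), the result is Eq. (16).

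It remains to choose $w$. For $w=2s$ the last term of Eq. (16) vanishes. Since $\kappa(b)\ge e^{-|b|}/3$ and $\sqrt3<2$,

$$
e^{2s}L\ge\frac13\int\gamma_{3s}\,e^{-|b|}db\ge\frac13\int\gamma_s\,e^{-2|b|}db=\frac{e^{2s}}3\,\mathrm{erfc}\sqrt{2s}. \tag{21}
$$

This proves Eq. (1) with $c=1/3$.

For long times we use a much smaller $w$. The inequalities $\chi\coth\chi\le1+\chi$ and $1+\chi-s/2\le e^{\chi-s/2}$ give

$$
\frac{\chi}{\sinh\chi}\le\frac{s}{2\cosh\chi}+2e^{-s/2}.
$$

Multiplying by $e^{s/2}$ and taking $\mathbb E_0$ yields $\mathbb E_{\mathbb Q}e^a\le s\,e^{2s}L+2$. Markov's inequality then gives

$$
\mathbb Q(a>w)\le e^{-w}\left(s\,e^{2s}L+2\right).
$$

From $e^{-y}\ge1-y$ and the variance of $\kappa$ we also have

$$
h_{s+w}(0)\ge\frac1{\sqrt{2\pi s}}\left(1-\frac w{2s}-\frac5{4s}\right).
$$

For $s>1$ we take $w=2\ln s$ in Eq. (16) and obtain

$$
\left(1+\frac1{3s}\right)\sqrt{2\pi s}\;e^{2s}L\ \ge\ 1-\frac{\ln s}s-\frac5{4s}-\frac{2\sqrt{2\pi}}{3s^{3/2}}.
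$$

Because $\frac13+\frac54+\frac23\sqrt{2\pi}<4$, this implies

$$
L\ \ge\ \left(1-\frac{4+\ln s}s\right)\frac{e^{-2s}}{\sqrt{2\pi s}}. \tag{22}
$$

The standard estimate $\mathrm{erfc}\sqrt{2s}\le e^{-2s}/\sqrt{2\pi s}$ completes the proof of Eqs. (1) and (2).

### B. Reaching the limit with a static Hamiltonian

In the weak-coupling limit, Eqs. (7) and (8) are unchanged, and Eq. (9) becomes $dB=\mathbf x\cdot d\mathbf Z+\frac12(1-\mathbf x^TC\mathbf x)\,du$. For any complex $k$, the drift of $e^{(k-1)B_u}$ is then

$$
e^{(k-1)B_u}\left[\frac{k-1}2+\frac{(k-1)(k-2)}2\,\mathbf x_u^TC\mathbf x_u\right]. \tag{23}
$$

At $\cos^2\beta=1/3$ the matrix $C$ is one third of the identity, and the detector performs the isotropic measurement of Refs. [5–8]. The bracket equals the constant $(k^2-1)/6$. Hence $\int p\,e^{kb}db=e^{k^2s/2}$, that is, $p=\gamma_s$. Equation (8) gives

$$
F(t)=\mathrm{erf}\sqrt{2t/3},\qquad R(t)=\tfrac12e^{-2t/3}. \tag{24}
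$$

The fidelity is the commuting-case curve traversed exactly $4/3$ times faster, and Eq. (15) is sharp at every time. Combining Eqs. (1) and (24), we find the optimum over all open-loop protocols, including those designed for the particular duration $t$:

$$
\inf_{\mathbf n}\,(1-F)\ \sim\ \inf_{\mathbf n}L\ \sim\ \sqrt{\frac3{2\pi t}}\;e^{-2t/3}\qquad(t\to\infty). \tag{25}
$$

Here $\sim$ means that the ratio tends to one.

The result can also be stated in terms of readout time. Let $T$ solve $\mathrm{erfc}\sqrt{2T/3}=\varepsilon$. Since $e^{2s}\mathrm{erfc}\sqrt{2s}$ decreases with $s$, any open-loop protocol with $1-F(t)\le\varepsilon$ must have

$$
t\ \ge\ T-\tfrac32\ln3. \tag{26}
$$

No pulse sequence can therefore save more than $1.65\,\tau_m$ over the static tilted Hamiltonian in the weak-coupling limit, whatever the target error. By Eq. (22), the possible saving tends to zero as $\varepsilon\to0$. Feedback, with its rate $1/\tau_m$, keeps an asymptotic advantage of exactly $3/2$.

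Appendix A shows that a fixed, finite splitting $E$ already gives the decay rate $2/3-O(1/E)$.

### C. Dependence of the fidelity on the angle $\beta$

In the weak-coupling limit the fidelity obeys, for every $\beta$ and every $t>0$,

$$
\mathrm{erf}\sqrt{t/2}\ \le\ F(t)\ \le\ \mathrm{erf}\sqrt{2t/3}, \tag{27}
$$

and the upper bound is reached only at $\cos^2\beta=1/3$. The lower bound holds for every protocol and is proved in Appendix B. It confirms the enhancement observed numerically in Ref. [1].

For the upper bound, fix a real $\lambda$ and define operators on square-integrable functions on the sphere by

$$
(\mathcal T_t\,\varphi)(\mathbf x)=\mathbb E_0\!\left[e^{(i\lambda-1)B_t}\varphi(\mathbf x_t)\,\middle|\,\mathbf x_0=\mathbf x\right].
$$

Because the Jacobian is $e^{-2B_t}$, the operator being averaged is unitary, and its adjoint corresponds to $K_t^{-1}$. Reversing $\mathbf Z$ shows that $K_t^{-1}$ and $K_t$ have the same law. As $\mathbf Z$ has stationary independent increments, $\mathcal T_t$ is a strongly continuous semigroup of self-adjoint contractions.

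The spectral theorem gives $\mathbb E_0e^{(i\lambda-1)B_t}=\int e^{-\mu t}d\nu(\mu)$, where $\nu$ is the spectral probability measure of the constant function. Evaluating Eq. (23) at $u=0$, with $\mathrm{Tr}\,C=1$, shows that $\nu$ has mean $(1+\lambda^2)/6$. Jensen's inequality now yields

$$
\int p(b)\,e^{i\lambda b}\,db\ \ge\ e^{-\lambda^2s/2}. \tag{28}
$$

Equality requires the constant function to be an eigenfunction. By Eq. (23), this happens only when $C$ is proportional to the identity. The Fourier transform of $e^{-2|b|}$ is positive, so Eqs. (8) and (28) give the upper bound in Eq. (27) and its equality condition.

### D. Probability distribution of the measurement basis

We next find the distribution that was sampled numerically in Ref. [1]. We take $0<\beta<\pi/2$, and let first $E\to\infty$ and then $t\to\infty$.

Reversing the order of the increments of $\mathbf Z$ exchanges $K_t$ and $K_t^\dagger$ and preserves $\chi$. The measurement axis is therefore distributed like the axis of the conditional Bloch vector $\mathbf r_t$ of an initially maximally mixed qubit. Regard that qubit as prepared in a uniformly random pure state. Under the physical measure, $\mathbf r_t$ is the mean of $\mathbf x_t$ given the record. The mean of $|\mathbf x_t-\mathbf r_t|^2$ is then $2L$, which tends to zero by Eq. (27).

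The process $\mathbf x_t$ is a nondegenerate diffusion on the sphere, so it converges in law to a unique stationary density $g$, which is axially symmetric. Its vertical component $\zeta=\cos\theta$ has drift $-\frac12\zeta\sin^2\beta$ and variance per unit time

$$
(\mathbf e_z-\zeta\mathbf x)^TC(\mathbf e_z-\zeta\mathbf x)=(1-\zeta^2)\Delta,\qquad\Delta=(1-\zeta^2)\cos^2\beta+\tfrac12\zeta^2\sin^2\beta.
$$

The condition of zero probability flux is $\partial_\zeta[(1-\zeta^2)\Delta\,g]=-\zeta g\sin^2\beta$. Substitution shows that it is solved by $g\propto\Delta^{-2}$, so

$$
g(\theta,\phi)\ \propto\ \left(2\cos^2\beta\,\sin^2\theta+\sin^2\beta\,\cos^2\theta\right)^{-2}. \tag{29}
$$

The distribution is exactly uniform at $\cos^2\beta=1/3$ and at no other angle. This is the same angle that maximizes the fidelity.

### E. Moments of the impurity

Higher moments of $\ell$ give more weight to records that leave the state uncertain. For $q\ge1/2$ define

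$$
\Lambda(q)=-\lim_{t\to\infty}\frac1t\ln\,\inf_{\mathbf n}\,\langle\ell^q\rangle.
$$

With feedback and an ideal detector the corresponding rate is $q$ [4]. Without feedback we find

$$
\Lambda(q)=\begin{cases}\frac23\,q(2-q),&\frac12\le q\le1,\\[2pt] \frac23,&q\ge1.\end{cases} \tag{30}
$$

The advantage of feedback thus grows without bound with $q$. For $q\le1/2$ there is no advantage, since the commuting measurement is already optimal [4].

To derive the first line, take $q<1$ and put $k=2-2q\in(0,1]$. Then

$$
e^{(k-1)\chi}\le\frac{\sinh k\chi}{k\sinh\chi}\le\frac{e^{(k-1)\chi}}k.
$$

By Eqs. (4) and (7), $\langle\ell^q\rangle$ therefore equals $e^{-2s}\int p\,e^{kb}db$ up to factors bounded above and below in terms of $q$ alone.

The exponential martingales of $kM$ and $-k\tilde M$ give

$$
\mathbb E_{\mathbb Q}\,e^{kB+\mu a}=e^{k^2s/2}\qquad\text{for }\mu=\tfrac12(\pm3k-k^2).
$$

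The left-hand side is convex in $\mu$, and both of these values of $\mu$ are at most one. Its value at $\mu=1$, which is $\int p\,e^{kb}db$, is consequently at least $e^{k^2s/2}$. Equality holds for $p=\gamma_s$, and the first line of Eq. (30) follows.

For $q\ge1$, the inequality $\langle\ell^q\rangle\le L$ shows that the rate $2/3$ is attainable. Appendix C shows that it cannot be exceeded.

## V. Conclusion

We have determined the smallest mean error that an ideal continuous measurement of a qubit can reach at long times without feedback, including its prefactor. A static Hamiltonian at $\cos^2\beta=1/3$ reaches it in the weak-coupling limit. At any finite time, no open-loop protocol lowers the infidelity of that setup by more than a factor of three, and none lowers $R$ at all.

One finite-time question remains. We have proved $F\le\mathrm{erf}\sqrt{2t/3\tau_m}$ exactly for static Hamiltonians in the weak-coupling limit, but for arbitrary protocols only up to the factor $c(t)$ in the error. We do not know whether that factor can be removed from the bound on $1-F$.

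## Appendix A: Finite energy splitting

Take $\cos^2\beta=1/3$, and let $S(u)=\int_0^u(\mathbf n\mathbf n^T-\frac13)\,dv$. The integrand consists of a term of norm $1/3$ oscillating at frequency $2E$ and a term of norm $\sqrt2/3$ oscillating at frequency $E$. Integrating them gives

$$
\|S(u)\|\le\delta=\frac{1+2\sqrt2}{3E}.
$$

With $\mathbf v=\mathbf n-z\mathbf x$, the Bloch vector obeys, under $\mathbb Q$,

$$
d\mathbf x=\mathbf v\,dW-\left[\tfrac32z\mathbf v+\tfrac12(1-z^2)\mathbf x\right]du.
$$

Both coefficients have norm at most one. Itô's formula gives

$$
a=\mathbf x_t^TS(t)\mathbf x_t-\int_0^t\left(2\mathbf x^TS\,d\mathbf x+\mathbf v^TS\mathbf v\,du\right).
$$

Thus $a\le\delta+3\delta t+N_t$, where $N$ is a martingale with quadratic variation at most $4\delta^2t$. Equations (8) and (11) then imply, for all $t$,

$$
1-F\le e^{-2s}\,\mathbb E_{\mathbb Q}e^a\le\exp\left[\delta-\left(\tfrac23-3\delta-2\delta^2\right)t\right].
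$$

## Appendix B: Comparison with the commuting case

We use a verification argument of the type employed in Ref. [3]. Under $\mathbb P_0$, the quantity $X_u=\frac12\mathrm{Tr}K_u^\dagger K_u=\cosh\chi_u$ satisfies

$$
dX=y\sinh\chi\,dY+\tfrac12X\,du,\qquad|y|\le1.
$$

Define $V(X,r)=\int\gamma_r(b)\sinh|\chi+b|\,db$. For $r>0$ this function is smooth and even in $\chi$, and hence smooth in $X$. It obeys

$$
\partial_rV=\tfrac12\partial_\chi^2V=\tfrac12\sinh^2\!\chi\;\partial_X^2V+\tfrac12X\,\partial_XV.
$$

Direct differentiation gives

$$
\partial_\chi^2V=V+2\gamma_r(\chi),\qquad\cosh\chi\;\partial_\chi V-V\sinh\chi=\int_{-\chi}^{\chi}\gamma_r(b)\cosh b\,db.
$$

Therefore

$$
\sinh^2\!\chi\;\partial_X^2V=2\gamma_r(\chi)-\frac1{\sinh\chi}\int_{-\chi}^{\chi}\gamma_r(b)\cosh b\,db\le0,
$$

because $\gamma_r(b)\ge\gamma_r(\chi)$ on the interval of integration.

The drift of $V(X_u,t-u)$ is $-\frac12(1-y^2)\sinh^2\!\chi\,\partial_X^2V$, which is nonnegative. Its noise coefficient is bounded by a constant times $X_u$, so it is a submartingale. Hence

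$$
F=e^{-t/2}\,\mathbb E_0V(X_t,0)\ge e^{-t/2}V(1,t)=\mathrm{erf}\sqrt{t/2}.
$$

## Appendix C: Records that leave the state uncertain

Equations (12) and (13) and the definition of $\tilde M$ give

$$
2B_u=M_u-\tilde M_t+\tilde M_{t-u},\qquad3a=M_t+\tilde M_t.
$$

By Doob's inequality, $\sup_u|B_u|$ and $a$ have second moments of order at most $t$ under $\mathbb Q$, uniformly in the protocol.

Let $\psi_\perp$ be a unit vector orthogonal to $\psi$, and put $\omega_u=e^{-B_u}\langle K_u\psi|K_u\psi_\perp\rangle$. Since $\det K_u=1$, the vector $K_u\psi_\perp-\omega_uK_u\psi$ has squared norm $e^{-B_u}$. It follows that

$$
2\cosh\chi=e^B(1+|\omega_t|^2)+e^{-B}.
$$

Itô's formula gives $d\omega=\eta\,(dW-2z\,du)$, where

$$
\eta_u=e^{-B_u}\langle K_u\psi|\sigma_{\mathbf n}|K_u\psi_\perp-\omega_uK_u\psi\rangle,\qquad|\eta_u|\le e^{-B_u}.
$$

Fix $\epsilon>0$ and stop $\omega$ when $|B_u|$ first reaches $\epsilon t$. The stopped variable has second moment at most $(2t+8t^2)e^{2\epsilon t}$. For all sufficiently large $t$, independently of the protocol, the event

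$$
\sup_u|B_u|<\epsilon t,\qquad|a|\le\epsilon t,\qquad|\omega_t|\le e^{2\epsilon t}
$$

therefore has $\mathbb Q$-probability at least $1/2$.

On this event $\cosh\chi\le2e^{5\epsilon t}$. By Eq. (10), its $\mathbb P_0$-probability is at least $\frac12e^{-t/6-2\epsilon t}$. For $q\ge1$ we obtain

$$
\langle\ell^q\rangle=2^{-q}e^{-t/2}\,\mathbb E_0\cosh^{1-2q}\chi\ \ge\ 8^{-q}\exp\left[-\tfrac23t-(10q-3)\epsilon t\right].
$$

Since $\epsilon$ is arbitrary, this completes the proof of Eq. (30).
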